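\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Reflection Matrices for the $(n+1)(2n+1)$ Vertex Models:\\ All Solutions in the Totally Asymmetric Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find every regular solution, diagonal or not, of the reflection equation for the totally asymmetric $(n+1)(2n+1)$ vertex models. The result holds for all $n$ and all non-zero exchange weights, and it includes the multi-species TASEP. The solutions form three explicit families. They have up to degree four in the spectral parameter, and they include a family with $\lfloor (n+1)^2/3\rfloor+1$ free parameters. For $n\ge3$ there are solutions that are not limits of $K$-matrices of the non-degenerate models.
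\end{abstract}

\section{Introduction}

Vieira and Lima-Santos \cite{VL} obtained a multiparametric family of solutions of the Yang--Baxter equation with $(n+1)(2n+1)$ vertices. Lima-Santos \cite{L} then studied their reflection equation (RE) \cite{Sk}. He listed diagonal $K$-matrices and outlined a search for non-diagonal ones made of $2\times2$ blocks.

These models depend on a number $\Delta$, the product of the weights for exchanging two states in the two directions. Much is known for $\Delta\ne0$. For the $A_n^{(1)}$ model the diagonal solutions go back to \cite{dVGR}, and Regelskis and Vlaar \cite{RV} classified all invertible solutions. These have at most one off-diagonal entry in each row and column, hence $O(n)$ parameters. Constant solutions are classified in \cite{Mu,AMS}, and the fifteen-vertex models are treated in \cite{V}. For the exclusion process, the Markovian solutions with $n=2$ are classified in \cite{CMRV}, which also treats $\Delta=0$. Markovian families for all $n$ are constructed in \cite{CFRV}.

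In the totally asymmetric models $\Delta=0$ and half of the exchange weights vanish. Many components of the RE are lost with them, so the classifications for $\Delta\neq0$ do not apply. To our knowledge no classification in arbitrary rank was available. We give one in Theorem \ref{main}. It cannot be obtained by a limit, because new solutions appear at $\Delta=0$.

As in \cite{RV}, we separate variables in the components of the RE. The form $f+wA$ used below is the Baxterization of \cite{LM,KM}. The pattern of a pair of states with further columns attached to it, which appears in (N4) and (III), comes from the Markovian solutions of \cite{CFRV}. The proof of the theorem is in the appendices.

\section{The Model}

Put $N=n+1$. Let $e_i$ be the standard basis of $\mathbb C^N$ and $e_{ij}$ the matrix units. The $R$-matrix of \cite{VL,L} is
\begin{equation}
R(u)=\sum_i \big(e^{\kappa_2u}+(\alpha_{ii}-\kappa_2)F(u)\big)e_{ii}\otimes e_{ii}
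+\sum_{i\ne j}\big(\beta_{ij}F(u)\,e_{ii}\otimes e_{jj}+e^{\mu_{ij}u}e_{ij}\otimes e_{ji}\big),
\end{equation}
where $\kappa_1\ne\kappa_2$ and $F(u)=(e^{\kappa_1u}-e^{\kappa_2u})/(\kappa_1-\kappa_2)$. The parameters satisfy $\beta_{ij}\beta_{ji}=(\alpha_{kk}-\kappa_1)(\alpha_{kk}-\kappa_2)$. Up to exchanging $\kappa_1$ and $\kappa_2$, the exponent $\mu_{ij}-\zeta_i+\zeta_j$ equals $\kappa_2$ for $i<j$ and $\kappa_1$ for $i>j$, for some constants $\zeta_i$.

With $G(u)=\mathrm{diag}(e^{\zeta_iu})$, the substitutions $R\to G_1^{-1}RG_1$ and $K\to G^{-1}KG^{-1}$ preserve the RE and remove the $\zeta_i$. Let $P$ be the permutation matrix and $x=e^{(\kappa_1-\kappa_2)u}$. Then $e^{-\kappa_2u}PR(u)$ becomes
\begin{equation}\label{R}
\check R(x)=1+(x-1)T,\qquad T=\sum_{i,j}d_{ij}\,e_{ii}\otimes e_{jj}+\sum_{i\ne j}t_{ij}\,e_{ij}\otimes e_{ji}.
\end{equation}
Here $d_{ij}=1$ for $i<j$, $d_{ij}=0$ for $i>j$, and $t_{ij}t_{ji}=d_{kk}(d_{kk}-1)=\Delta$.

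The \emph{totally asymmetric model} is
\begin{equation}\label{TA}
T=\sum_{i\le j}e_{ii}\otimes e_{jj}+\sum_{i<j}t_{ij}\,e_{ij}\otimes e_{ji},\qquad t_{ij}\ne0 .
\end{equation}
It satisfies $T^2=T$. For unit weights $t_{ij}=1$, the operator $T-1$ is the local generator of the multi-species TASEP. Transposition reverses the direction of the exchanges. The change $T\to1-T$, $x\to1/x$, followed by reversal of the indices, gives $d_{kk}=0$. So the results for \eqref{TA} cover both directions and both common values of the $d_{kk}$.

\section{The Reflection Equations}

With $K_1=K\otimes1$, the RE is
\begin{equation}\label{RE}
\check R(x/y)K_1(x)\check R(xy)K_1(y)=K_1(y)\check R(xy)K_1(x)\check R(x/y).
\end{equation}
Solutions are considered up to a scalar function. A solution is \emph{regular} if some multiple of it is holomorphic at $x=1$ and equals the identity there. Throughout,
\begin{equation}
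\lambda+\mu=1,\qquad w=x^2-1,\qquad f=\mu x+\lambda,\qquad g=\mu x+\lambda x^2 .
\end{equation}
Thus $g-f=\lambda w$ and $x^2f-g=\mu xw$. We write $k_i=K_{ii}$ and $(u\wedge v)(x,y)=u(x)v(y)-v(x)u(y)$.

\subsection{Diagonal solutions}

The next statement is known for the $A_n^{(1)}$ model \cite{dVGR,RV}. We include it because it is needed later.

\begin{proposition}\label{diag}
Consider any model \eqref{R} with $(t_{ij},t_{ji})\ne(0,0)$ for all $i\neq j$. Its regular diagonal solutions are the matrices with entries $f$, $g$, $x^2f$ on three consecutive intervals $I_1,I_2,I_3$, some of which may be empty.
\end{proposition}

\begin{proof}
On the span of $e_b\otimes e_a$ and $e_a\otimes e_b$, $b<a$, the RE reduces to $t_{ba}$ and $t_{ab}$ times
\begin{equation}\label{dd}
x(k_a-k_b)\wedge(x^2k_b-k_a)=0 .
\end{equation}
For regular $K$ this means $k_a/k_b=g/f$ with $\lambda=\theta_a-\theta_b$, where $\theta_c=k_c'(1)/2$. At $x=e^v$ we have $\frac12\log(g/f)=\lambda v+\frac16\lambda(1-\lambda)(1-2\lambda)v^3+\cdots$. Additivity of the cubic term for $b<c<a$ gives
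\[
(\theta_c-\theta_b)(\theta_a-\theta_c)(\theta_a-\theta_b-1)=0 .
\]
So $\theta_c-\theta_1$ takes at most the values $0,\lambda,1$, in this order. Conversely, the ratios $g/f$, $x^2f/g$ and $x^2$ have the required form.
\end{proof}

The diagonal solutions therefore form $n(n+1)/2$ one-parameter families, rather than the finite list of $n!-\frac12(n-1)(n-2)$ matrices given in \cite{L}. From now on the model is \eqref{TA}. We first show some instances of the general theorem.

\subsection{Case $n=2$}

Let $\xi\ne0$ solve $p\xi^2-\mu\xi-p'=0$, put $\phi=f-p\xi w/x$, and let $\rho^2=\lambda\rho+pp'$. For all weights we have the solutions
\[
\begin{pmatrix} f&uw&w\,(vf+(x-1)uu')\\0&g&u'xw\\0&0&x^2f\end{pmatrix},\qquad
\begin{pmatrix} f&p'w&\xi zw\\ pw&g&zxw\\0&0&x^2\phi\end{pmatrix}.
\]
If $t_{12}t_{23}=t_{13}$ or $z=0$, we also have
\[
\begin{pmatrix} \phi&0&0\\ \xi zw/x&f&p'w\\ zw&pw&g\end{pmatrix},\qquad
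\begin{pmatrix} f&-\rho zw&p'w\\ 0&f+\rho w&0\\ pw&pzw&g\end{pmatrix}\quad(pp'\neq0).
\]
The last three matrices have the shapes found in \cite{CMRV}.

\subsection{Case $n=3$}

For all weights and all $u_{ij}$, the matrix
\begin{equation}\label{ex}
\begin{pmatrix} f&0&u_{13}w&u_{14}w\\0&f&u_{23}w&u_{24}w\\0&0&g&0\\0&0&0&g\end{pmatrix}
\end{equation}
is a solution. If $u_{13}u_{24}\ne0$, it is not a limit of solutions with $\Delta\neq0$. Indeed, for $\Delta\ne0$ the coefficient of $e_{24}\otimes e_{13}$ in \eqref{RE}, divided by $(xy-1)t_{31}$, gives
\begin{equation}\label{nolimit}
K_{23}\wedge K_{14}=\Big(\frac xy-1\Big)\Big(\frac{t_{13}t_{34}}{t_{14}}-\frac{\Delta\,t_{13}}{t_{12}t_{23}}\Big)K_{13}(x)K_{24}(y).
\end{equation}
This identity persists as $\Delta\to0$ with the $t_{ij}$, $i<j$, tending to their values in \eqref{TA}. For \eqref{ex} its left side is zero, which forces $u_{13}u_{24}=0$. The same argument applies in any rank to any four increasing indices.

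\subsection{General $n$}

An \emph{arc} of a matrix is an off-diagonal position $(i,j)$ with a non-zero entry. It is \emph{lower} if $i>j$ and \emph{upper} if $i<j$. Two arcs are \emph{strictly nested} if both ends of one lie strictly between the ends of the other.

A \emph{$(\lambda,\nu)$-nest} is a constant matrix $A$, of any size $N$, of one of the following four forms. In the first three $\nu=0$.
\begin{itemize}
\item[(N1)] $A^0=\left(\begin{smallmatrix}0&U\\L&\lambda\end{smallmatrix}\right)$, with first block of size $m$, $0\le m\le N$. Any two lower arcs share their row or are strictly nested. Every upper arc is strictly nested with every lower arc.
\item[(N2)] $A=A^0+z\sum_{j\ge b}A^0_{m+1,j}\,e_j^t$, where $(m+1,b)$ is a lower arc of $A^0$. The vector $z$ is supported on indices $i<b$ such that none of the columns $i,\dots,b-1$ has a lower arc. If $\lambda\ne0$, then $(m+1,b)$ is the first arc of its row.
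\item[(N3)] $A=A^0+(A^0_{am}e_a-\lambda e_m)z^t$, where $(a,m)$ is a lower arc of $A^0$ and $z$ is supported on $m<j<a$.
\item[(N4)] For $\nu\ne0$, with $\bar\imath=N+1-i$, $0\le m\le N/2$, $p_ip_i'=\nu$ and $\rho^2=\lambda\rho+\nu$,
\[
A=\sum_{i\le m}(p_ie_{\bar\imath i}+p_i'e_{i\bar\imath}+\lambda e_{\bar\imath\bar\imath})+\rho\sum_{m<i<\bar m}e_{ii}+(p_me_{\bar m}-\rho e_m)z^t .
\]
Here $z$ is supported on $m<j<\bar m$, and the last term is absent if $m=0$.
\end{itemize}
Every nest satisfies $A^2=\lambda A+\nu$.

Put $\gamma^{ab}_c=t_{bc}t_{ca}/t_{ba}$ for $b<c<a$, and $\gamma^{ab}_c=0$ otherwise. The weights enter the classification only through the following condition on the arcs of $K$.
\begin{itemize}
\item[(W)] Let $(a,b)$ be a lower arc and $b<i,j<a$. Then $\gamma_j^{ab}=1$ if $(a,j)$ is an arc, $\gamma^{ab}_i=1$ if $(i,b)$ is an arc, and $\gamma^{ab}_i=\gamma^{ab}_j$ if $(i,j)$ is an arc.
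\end{itemize}
It holds automatically for the TASEP and for upper triangular $K$.

\begin{theorem}\label{main}
A matrix $K(x)$ is a regular solution of the RE for the model \eqref{TA} if and only if it satisfies {\rm(W)} and is, up to a scalar function, of one of the following types.
\begin{itemize}
\item[\rm(I)] $K=g+w(C+xD)$. Here $C+\lambda$ is a $(\lambda,0)$-nest, $D$ is a $(\mu,0)$-nest, $CD=0$, and
\begin{itemize}
\item[\rm(a)] every non-zero row of $C$ has a smaller index than every non-zero column of $D$;
\item[\rm(b)] if $(a,b)$ is a lower arc of $C$, the rows $b,\dots,a-1$ of $D$ vanish; if it is a lower arc of $D$, the columns $b,\dots,a$ of $C$ vanish.
\end{itemize}
\item[\rm(II)] $K=(f+wA)\oplus(g+xwA')$. Here $A$ is a $(\lambda,\nu)$-nest, $A'$ is a $(\mu,\nu)$-nest, and $\nu\ne0$.
\item[\rm(III)] For some $1\le r<s\le N$,
\[
K=\phi\,1_{r-1}\oplus(f+wA)\oplus x^2\phi\,1_{N-s}\;+\;w\,(\xi x^{-1}e_r+e_s)(z_-^t+xz_+^t)\;+\;w\phi M .
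\]
Here $A$ is a $(\lambda,pp')$-nest on $[r,s]$ with $Ae_r=pe_s$ and $Ae_s=p'e_r+\lambda e_s$. The number $\xi\neq0$ solves $p\xi^2-\mu\xi-p'=0$, and $\phi=f-p\xi w/x$. The constant vectors $z_-$ and $z_+$ are supported on $j<r$ and $j>s$. The constant matrix $M$ is supported on positions $(i,j)$ with $i<r$, $j>s$ and $i$ smaller than every index in the support of $z_-$.
\end{itemize}
\end{theorem}

The types are not disjoint. In all of them $xK(x)$ is a polynomial of degree at most four.

Type (I) contains, for all weights and \emph{arbitrary} rectangular matrices $U,U',W$,
\begin{equation}\label{big}
K=\begin{pmatrix} f&wU&w\,(fW+(x-1)UU')\\0&g&xwU'\\0&0&x^2f\end{pmatrix}.
\end{equation}
To see this, let $C$ have the single block row $(-\lambda,\,U,\,\lambda W-UU')$, and let $D$ have the single block column with entries $\mu W+UU'$, $U'$, $\mu$. The parameters $\lambda,U,U',W$ can be read from $K'(1)$. For blocks of nearly equal sizes there are $\lfloor(n+1)^2/3\rfloor+1$ of them.

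For the TASEP, the boundary generator is $\frac12K'(1)$ up to a scalar matrix. For type (I) this is $C+D$. Choose $1\le m<m'\le N$ and \emph{any} non-increasing map $\sigma:[1,m]\to[m+1,m']$. Let each state $b\le m$ turn into $\sigma(b)$ at rate $\lambda$. Let each state $j>m'$ turn into the states of $[\sigma(1),m']$ at \emph{arbitrary} rates with sum $\lambda-1$. These two sets of rates define $C$ and $D$ as in (I), so this Markovian boundary solves the RE. In \cite{CFRV} each state has at most two outgoing rates.

\section{Conclusion}

Theorem \ref{main} determines all regular $K$-matrices of the totally asymmetric models in every rank. It gives a number of boundary parameters quadratic in $n$, against a linear number for the $A_n^{(1)}$ model. Equation \eqref{nolimit} is one of the constraints whose loss causes this.

We have not classified the non-diagonal solutions at the other points of $\Delta=0$, where the directions of exchange or the $d_{kk}$ are mixed. The answer there is different. For example, if $d_{NN}$ is changed to $0$ in \eqref{TA}, then $Te_{1N}=e_{1N}$ and $e_{1N}T=0$, with $e_{1N}$ acting on the first factor. Hence $\mathrm{diag}(1,\dots,1,x^2)+u(x)e_{1N}$ is a solution for every function $u$. Nor have we treated the dual matrix $K^+$, whose usual formula can diverge at $\Delta=0$ \cite{CMRV}.

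\appendix
\section{The equations in components}

Write $X=K(x)$, $Y=K(y)$ and $\pi_a=e_{11}+\dots+e_{aa}$, and regard $\gamma^{ab}$ as a diagonal matrix. For a statement $S$, let $[S]=1$ and $\langle S\rangle=x$ if $S$ is true, and $[S]=0$ and $\langle S\rangle=y$ otherwise. Products are taken before wedges.

The coefficients of $e_{aa}$ and of $e_{ab}$, $b<a$, in the second factor of \eqref{RE} give
\begin{gather}
(x/y)^{\pi_a}X(xy)^{\pi_a}Y=Y(xy)^{\pi_a}X(x/y)^{\pi_a},\label{B1}\\
\begin{split}
&y(xy-1)\big((x/y)^{\pi_a}Xe_{ba}Y-Ye_{ba}X(x/y)^{\pi_b}\big)+(x-y)(xy-1)X_{ab}[\gamma^{ab},Y]\\
&\qquad+(x-y)\big(e_{ba}X(xy)^{\pi_b}Y-Y(xy)^{\pi_a}Xe_{ba}\big)=0 .
\end{split}\label{B2}
\end{gather}
The other coefficients vanish.

For a position $(i,j)$ with $i\ne j$, let $l=\min(i,j)$ and $h=\max(i,j)$. Put $P_e=xK_{ie}\wedge K_{ej}$ and $Q_e=\mathrm{sgn}(j-i)\,K_{ie}\wedge K_{ej}$. Put $\eta_c=\gamma_j^{ic}$ for $c<l$ and $\eta_c=\gamma_i^{cj}$ for $c>h$, so that $\eta_c=0$ when $i<j$. Finally put $\Pi_{ac}=(x-y)X_{ac}Y_{ca}$.

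\begin{lemma}
The RE is equivalent to the system
\begin{gather}
\langle i\le a\rangle X_{ib}Y_{aj}-\langle j\le b\rangle Y_{ib}X_{aj}=(x-y)(\gamma_j^{ab}-\gamma_i^{ab})X_{ab}Y_{ij}\quad(b\le a,\ i\ne b,\ j\ne a),\tag{E0}\\
(k_c-k_l)\wedge K_{ij}=\sum_{l<e\le c,\ e<h}Q_e\qquad(c=h,\text{ or } j<c<i),\tag{E1}\\
(x^2k_l-k_h)\wedge xK_{ij}+xy\sum_{e<l}P_e+\sum_{e>h}P_e=0,\tag{E2}\\
x(k_c-k_l)\wedge K_{ij}=\sum_{c<e<l}P_e+\eta_cP_c\qquad(c<l),\tag{E3}\\
(k_c-k_h)\wedge xK_{ij}+\sum_{h<e\le c}P_e=\eta_cP_c\qquad(c>h),\tag{E4}\\
x(k_a-k_b)\wedge(x^2k_b-k_a)=\sum_{c\ne a}(xy)^{[c\le b]}\Pi_{ac}-\sum_{c\ne b}(xy)^{[c\le a]}\Pi_{bc}\quad(b<a).\tag{E5}
\end{gather}
\end{lemma}

\begin{proof}
Put $\tau_e=X_{ie}Y_{ej}$ and $\tau_e^*=Y_{ie}X_{ej}$. For $i\le j$, the entry $(i,j)$ of \eqref{B1} is
\[
\sum_e(xy)^{[e\le a]}(x\tau_e-y\tau_e^*)=0\quad(i\le a<j),\qquad
\sum_e(xy)^{[e\le a]}(\tau_e-\tau_e^*)=0\quad\text{otherwise}.
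\]
We may include $a=0$, which repeats $a=N$. Differences of consecutive equations give (E0) with $a=b$. For $i<j$ two equations remain. The one with $a=N$ is an entry of $[X,Y]=0$, and it is (E1) with $c=h$. The one with $a=l$ is (E2). With $\Sigma=(x-y)(XY)_{ij}/(xy-1)$, the latter can also be written in either of the forms
\begin{equation}\label{star}
\Sigma+xk_l\wedge K_{ij}+\sum_{e<l}P_e=0,\qquad xy\Sigma+k_h\wedge xK_{ij}-\sum_{e>h}P_e=0 .
\end{equation}
The case $i>j$ follows because \eqref{B1} is invariant under transposition.

In \eqref{B2}, the entries outside row $b$ and column $a$ give (E0), and the entry $(b,a)$ gives (E5). Exchange $x$ and $y$ in the other entries of column $a$. Together with those of row $b$, they repeat \eqref{star} or give
\begin{equation}\label{mark}
\begin{aligned}
\Sigma+xk_c\wedge K_{ij}+\textstyle\sum_{e\le c}P_e&=\eta_cP_c&&(c<l),\\
xy\Sigma+k_c\wedge xK_{ij}-\textstyle\sum_{e>c}P_e&=\eta_cP_c&&(c>h),\\
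\Sigma+x\cdot(k_c\wedge K_{ij})+(x-y)\textstyle\sum_{e\le c}\tau_e&=0&&(j<c<i).
\end{aligned}
\end{equation}
Subtracting \eqref{star} gives (E3), (E4) and the rest of (E1).
\end{proof}

Write $u\sim v$ if $u/v$ is a non-zero constant. If $(i,b)$ and $(a,j)$ are arcs, $b\le a$, and the right side of (E0) vanishes, then
\begin{equation}\label{ratio}
K_{aj}\sim x^{[i\le a]-[j\le b]}K_{ib}.
\end{equation}
A \emph{path} for the position $(i,j)$ is an index $e\neq i,j$ such that $(i,e)$ and $(e,j)$ are arcs. It is a \emph{valley} if $e<l$, a \emph{peak} if $e>h$, and a \emph{middle path} otherwise. A pair of arcs $(a,b),(b,a)$ is a \emph{2-cycle}. By \eqref{ratio} with $a=b$, each path contributes a non-zero term to (E1) or (E2). So a position with zero entry cannot have exactly one path.

\begin{lemma}\label{rules}
Let $K$ be a solution with a lower arc $(a,b)$.
\begin{itemize}
\item[\rm(i)] An arc $(a,j)$ has $K_{aj}\sim x^{[j>a]}K_{ab}$.
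\item[\rm(ii)] An arc $(i,b)$ has $K_{ib}\sim K_{ab}$ if $i<b$, and $K_{ib}\sim xK_{ab}$ if $i>a$. So a column has at most two lower arcs.
\item[\rm(iii)] Let $(i,j)$ be an arc with $i\ne b$, $j\ne a$ and exactly one end strictly between $b$ and $a$. Then $(i,b)$ and $(a,j)$ are arcs.
\item[\rm(iv)] A position $(i,j)$ with $i>j$ that has a valley or a peak is an arc.
\item[\rm(v)] If row $b$ has an arc, then $(a,b)$ is the only arc of column $b$, and column $a$ has no arc except possibly $(b,a)$.
\end{itemize}
Moreover, $K$ is a solution for the weights $t_{ij}$ if and only if it is a solution for unit weights and satisfies {\rm(W)}.
\end{lemma}

\begin{proof}
Parts (i) and (ii) are cases of \eqref{ratio}. For two lower arcs in one row, apply it with $j<b$. In (iii) the right side of (E0) is non-zero, so the left side is too.

For (iv), suppose $K_{ij}=0$. By (E2) there are two paths $e<e'$ outside $[j,i]$. If $e'<j$, apply (iii) to the arcs $(i,e')$ and $(e,j)$. If $e<j<i<e'$, apply it to $(i,e)$ and $(e',j)$. If $e>i$, apply it to $(e,j)$ and $(i,e')$. In each case $(i,j)$ is an arc, a contradiction.

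For (v), equation \eqref{ratio} with $a=b$ shows that another arc $(i,b)$ would have $K_{ib}\sim x^{-[i<b]}K_{ab}$. This contradicts (ii). An arc $(i,a)$ with $i\ne b$ would then give the zero entry $(i,b)$ exactly one path.

Inserting (i) and (ii) in (E0) with $i=a$ or $j=b$ gives the first two parts of (W). If the third failed, (E0) would make $(i,b)$ and $(a,j)$ arcs, and then $\gamma_i^{ab}=\gamma_j^{ab}=1$ after all. Finally, let $K$ satisfy (W) and solve either of the two systems. By (iii) and (iv), each coefficient $\gamma_j^{ab}-\gamma_i^{ab}$ or $\eta_c$ that multiplies a non-zero term has the same value in both systems.
\end{proof}

From now on the weights are $1$, so $\gamma_c^{ab}=[b<c<a]$ and $\eta_c=[i>j]$. We use the following \emph{restriction principle}, which is clear from (E0)--(E5). If no arcs $(i,e),(e,j)$ have $i,j\in J$ and $e\notin J$, then the submatrix on $J$ is a solution of the smaller model.

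\begin{lemma}\label{plain}
Let $(i,j)$ be an arc without paths of a regular solution. We can normalise $K$ so that $K_{ij}\sim w$, $k_l=f$ and $k_h=g$. Then $k_c\in f+\mathbb C\,w/x$ for $c<l$ and $k_c\in g+\mathbb C\,xw$ for $c>h$. If the arc is lower, then $k_c\in f+\mathbb C\,w$ for $l<c<h$.
\end{lemma}

\begin{proof}
Normalise $K_{ij}=w$. By (E1) and (E2), $k_h-k_l=\lambda w$ and $x^2k_l-k_h=\mu xw$ for some constants. Hence $k_l=\mu x+\lambda$. Regularity gives $\lambda+\mu\ne0$, and we rescale. The rest is (E3), (E4) and (E1).
\end{proof}

\section{Solutions of the form $f+wA$}

\begin{proposition}\label{nest}
For a constant matrix $A$, the matrix $f+wA$ is a solution if and only if $A$ is a $(\lambda,\nu)$-nest for some $\nu$. In that case $A^2=\lambda A+\nu$.
\end{proposition}

\begin{proof}
\emph{The equations.} Write $A_c=A_{cc}$. Equation (E0) becomes
\[
([i\le a]-[j\le b])A_{ib}A_{aj}=(\gamma_j^{ab}-\gamma_i^{ab})A_{ab}A_{ij}.
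\]
It is trivial for $i<b$, $j\le b$. The ranges ($i>b$, $j<a$), ($i<b$, $j>a$), ($i>b$, $j>a$) and $i<b<j<a$ give, in this order, the following conditions.
\begin{itemize}
\item[(n1)] Two lower arcs share their row or are strictly nested.
\item[(n2)] Every row with an upper arc precedes every column with an upper arc.
\item[(n3)] There are no upper arc $(i,j)$ and lower arc $(a,b)$ with $i>b$ and $j>a$.
\item[(n4)] $A_{ib}A_{aj}=A_{ab}A_{ij}$ for $i<b<j<a$.
\end{itemize}
For (n3), note that the two sides of the equation cannot both be non-zero when $b<i<a$, by (n1).

There are no middle paths, so (E1) is trivial. A position with $i>j$ has no peak, by Lemma \ref{rules}(iv) and (n1). A position with $i<j$ has no valley: its entry would vanish by (n3), and (E2), (E3) would then make all valley terms zero. So (n3) extends to $i\ge b$, $j\ge a$, with the sole exception $(i,j)=(b,a)$. We use it in this form. Equations (E2)--(E4) now become
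\begin{itemize}
\item[(n5)] $A_1A_{ij}=(\lambda-A_N)A_{ij}=0$, and
\[
A_{ie}A_{ej}=(A_e-A_{e+1})A_{ij}\quad(e<l),\qquad A_{ie}A_{ej}=(A_e-A_{e-1})A_{ij}\quad(e>h).
\]
\end{itemize}
The left side of (E5) is $(A_a-A_b)(\lambda-A_a-xyA_b)\,\Omega$, where $\Omega=xw\wedge w$. Summing (n5) shows that $A^2-\lambda A$ is diagonal. Equation (E5), divided by $\Omega$ and taken at $xy=1$, shows that it is a scalar $\nu$.

\emph{Nests are solutions.} Conditions (n1)--(n4) are read off from the definitions. The only paths are the following:
\begin{itemize}
\item the peak $m+1$ for the new positions $(i,j)$, $j\le m$, in (N2) with $\lambda\ne0$;
\item the valley $m$ for the positions $(a,j)$ in (N3);
\item the valley $m$ for $(\bar m,j)$ and the peak $\bar m$ for $(m,j)$ in (N4).
\end{itemize}
They satisfy (n5), the last one because $\nu=\rho(\rho-\lambda)$. Both sides of (E5) vanish, except in (N4) when exactly one of $a,b$ lies strictly between $m$ and $\bar m$. Then both sides equal $-\nu\Omega$ if that index is $a$, and $\nu xy\Omega$ if it is $b$.

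\emph{Solutions without 2-cycles.} Scalars are nests, so let $A$ be non-scalar. By (E5) and (n5), the diagonal is $0$ up to some index $m$ and $\lambda$ after it. Hence $\nu=0$. If $\lambda=0$, then (n5) excludes all paths. If $\lambda\ne0$, it says that the only paths are a valley $m$ for each arc with $l>m$ and a peak $m+1$ for each arc with $h\le m$.

Suppose there is a valley. Then $(a,m)$ is a lower arc with $a>m+1$, and $A_{am}A_{mj}=-\lambda A_{aj}$ for $m<j<a$. By (n1) there are no peaks. Remove the arcs $(m,j)$ and $(a,j)$ with $m<j<a$. All remaining arcs have $l\le m<h$, and they have no paths. If an upper arc $(i,j)$ and a lower arc $(a',b)$ among them were not strictly nested, we would have $i<b<j<a'$. Then (n4) would give an arc $(i,b)$ with $b\le m$, which does not exist. So $A$ has the form (N3).

Suppose there is no valley. Call row $i$ \emph{exceptional} if it has an upper arc $(i,j)$ that is not strictly nested with some lower arc $(a,b)$. If there is no such row, any two arcs overlap, and $A$ has the form (N1).

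For an exceptional row, (n3) gives $i<b$ and $j\le a$. Then $(i,b)$ is an arc, by (n4) if $j<a$ and by (n5) if $j=a$. A lower arc $(a',b')$ with $a'<a$ would make $(a',b)$ an arc by (n4), against (n1). So $a$ is the first row with a lower arc. By (n4), $A_{ij}=z_iA_{aj}$ for $i<j<a$, with $z_i\ne0$. The same holds for $j=a$. For $\lambda=0$ this is because there are no paths. For $\lambda\ne0$ it is because $(i,b)$ must have the peak $a=m+1$.

Now let $b$ be the least column of a lower arc in row $a$ that exceeds some exceptional row. By (n2), all exceptional rows precede $b$. If $i$ is exceptional, no column $b'\in[i,b)$ has a lower arc. Indeed $b'=i$ would be a valley. For $b'>i$, a lower arc in row $a$ contradicts the choice of $b$, and one in another row is not strictly nested with $(i,b)$. If $\lambda\ne0$, then (n3) applied to $(i,a)$ shows that $(a,b)$ is the first arc of its row.

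Remove the entries $z_iA_{aj}$. Each remaining upper arc starts before $b$, by (n2), and so it strictly contains $(a,b)$. What is left therefore has the form (N1) with $m=a-1$. So $A$ has the form (N2).

\emph{Solutions with a 2-cycle.} By Lemma \ref{rules}(v) and (n1), the 2-cycles are disjoint and strictly nested, and their columns have no other arcs. Let $(a,m)$ be the innermost one. By (n5), $A_c=0$ for $c\le m$ and $A_c=\lambda$ for $c\ge a$. Thus $\nu=A_{am}A_{ma}\ne0$, and $A^2=\lambda A+\nu$ puts each of these indices $c$ in a 2-cycle with product $\nu$. The 2-cycles are therefore $(i,\bar\imath)$ for $i\le m$.

The middle block is a solution without 2-cycles and with $\nu\ne0$, so it is a scalar $\rho$. By (n1), a lower arc in a middle column lies in row $\bar m$. By Lemma \ref{rules}(iv), an upper arc in such a column then lies in row $m$. Finally (n5) gives $p_mA_{mj}=-\rho A_{\bar mj}$. This is (N4).
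\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{rules} it suffices to treat unit weights. All three types equal the identity at $x=1$.

\subsection{The three types are solutions}

\emph{Type (I).} Let $A=C+\lambda$ and $\bar T=1-T$, with all matrices acting on the first factor. Assume only
\begin{equation}\label{alg}
A^2=\lambda A,\qquad D^2=\mu D,\qquad CD=DC=0 .
\end{equation}
Since $[X,Y]=0$, the difference of the two sides of \eqref{RE}, divided by $(x-y)(xy-1)/y$, is
\[
\frac{y\,(XTY-YTX)}{x-y}+\frac{[T,XY]}{xy-1}+[TXT,Y].
\]
Substituting $K=g+w(C+xD)$ and using $T^2=T$ turns this into
\begin{equation}\label{four}
w(x)w(y)\Big([TAT,A]+xy\,[TDT,D]+x\,[TDT,C]+y\,[\bar TC\bar T,D]\Big).
\end{equation}
Apply this with $D=0$ and with $C=0$. By Proposition \ref{nest}, the first two commutators vanish exactly when $A$ and $D$ are nests.

For type (I), condition (a) gives $DC=0$ and $DTC=0$. Since $CD=0$, the last two commutators are $C\bar TDT$ and $-\bar TCTD$. For any $Z$, the non-zero blocks of $\bar TZT$ are
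\[
(1-\pi_a)Z\pi_a,\qquad (1-\pi_a)Ze_{ba}-e_{ba}Z\pi_b-Z_{ab}\gamma^{ab}\quad(b<a).
\]
Their non-zero rows lie in intervals $[b',a']$, and their non-zero columns in intervals $[b',a'-1]$, where $(a',b')$ is a lower arc of $Z$. So (b) makes both commutators vanish.

\emph{Types (II) and (III).} For a block $f+wA$ with $A$ a nest, (n5) gives
\[
\sum_{e<l}P_e=x(f-k_l)\wedge K_{ij},\qquad \sum_{e>h}P_e=(k_h-g)\wedge xK_{ij}.
\]
So (E3) and (E4) also hold for added indices $c$ with $k_c\in f+\mathbb C\,w/x$ on the left, or $k_c\in g+\mathbb C\,xw$ on the right. This settles (E1)--(E4) for positions inside the blocks. The second block of (II) is covered by exchanging $\lambda$ and $\mu$ and multiplying by $x$.

Put $\omega_c=\sum_{e\ne c}A_{ce}A_{ec}=\nu+\lambda A_c-A_c^2$, and define $\omega_c'$ from $A'$ in the same way. In (II), both sides of (E5) for $b$ and $a$ in different blocks equal $xy(\omega'_a-\omega_b)\Omega$. Equation (E0) between the blocks holds because the ratio of their arcs is $\sim x$. So (II) is a solution.

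In (III) put $\epsilon=-p\xi$. Then
\begin{equation}\label{fan}
\epsilon+p\xi=0,\qquad(\mu+\epsilon)\xi+p'=0,\qquad\epsilon(\mu+\epsilon)=pp' .
\end{equation}
Both sides of (E5) equal $\omega_a\Omega$ for $b<r\le a\le s$ and $-xy\,\omega_b\Omega$ for $r\le b\le s<a$. They vanish when both indices are outside $[r,s]$. The arcs of $M$ have no paths, and they satisfy (E1)--(E4) term by term.

For $j\notin[r,s]$, the only possible path of $(s,j)$ is $r$, and that of $(r,j)$ is $s$. At $(s,j)$, equations (E2), (E3) for $j>s$ and (E1) for $j<r$ are trivial or reduce to the first relation in \eqref{fan}. At $(r,j)$, equation (E1) for $j>s$ and (E2), (E4) for $j<r$ are trivial or reduce to the second. The other equations at these positions are trivial.

It remains to check (E0). It is trivial unless column $b$ and row $a$ have arcs, and then $r\le a\le s$. If $i\notin[r,s]$, both sides vanish. Otherwise the cases not covered by the nest are these.
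\begin{itemize}
\item $b\ge r$ and $j\notin[r,s]$; or $b<r$ and $r<a<s$; or $b<r$ and $r<i<s$. The right side vanishes, and \eqref{ratio} holds whenever $K_{ib}K_{aj}\neq0$.
\item $b<r$ and $i=a\in\{r,s\}$. The equation holds because the arcs of row $a$ are as in Lemma \ref{rules}(i).
\item $b<r$ and $\{a,i\}=\{r,s\}$. For $j\notin[r,s]$ write
\begin{equation}\label{uv}
K_{rj}=u_jx^{[j>s]}w/x,\qquad K_{sj}=v_jx^{[j>s]}w .
\end{equation}
The equations are then trivial or reduce to $u_bv_j=v_bu_j$. This holds because $u_j=\xi v_j$.
\end{itemize}

\subsection{A column with two lower arcs}

From now on $K$ is a regular solution. Let $c$ be the first column with two lower arcs $(r,c),(s,c)$, where $r<s$. Normalise $K_{sc}\sim w$, so that $K_{rc}\sim w/x$. By Lemma \ref{rules}(i) we can use the notation \eqref{uv}. Equation (E0) with $b=c$ and $\{a,i\}=\{r,s\}$ gives $u_j=\xi v_j$ for all $j\notin[r,s]$, with $\xi\ne0$. In particular $u_j=v_j=0$ for $j<c$.

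Let $(a,j)$ be an arc with $a\ge c$ and $a\ne r,s$. Apply \eqref{ratio} with each of $(r,c)$ and $(s,c)$ as the first arc. The two results agree only if $r<a<s$. Since $(a,c)$ is not an arc, Lemma \ref{rules}(iii) gives $r\le j\le s$. The values $j=r,s$ would give $(a,c)$ exactly one path. So $r<j<s$, and $K_{aj}\sim w$.

Let $(i,b)$ be an arc with $i<c$. By Lemma \ref{rules}(ii), $K_{ic}=0$. If $b\le r$, then \eqref{ratio} gives $K_{rc}\sim K_{sc}$, which is false. If $r<b<s$, Lemma \ref{rules}(iii) makes $(i,c)$ an arc. If $b=s$, the position $(i,c)$ has exactly one path. So $b>s$.

Next we find the diagonal from the equations at $(r,c)$ and $(s,c)$. For $e<r$, (E1) and (E3) make $k_e-k_c$ a multiple of two independent functions. So $k_e=k_c$, and we call this function $\phi$. Equation (E1) also gives $k_r=\phi-\epsilon w/x$ for some constant $\epsilon$, and $k_e\in k_r+\mathbb C\,w$ for $r<e\le s$. Equation (E2) at $(s,c)$ gives $x^2\phi-k_s\in\mathbb C\,xw$. As in Lemma \ref{plain}, we may thus take $k_r=f$ and $k_s=g$. For $e>s$, (E2) and (E4) make $k_e-x^2\phi$ a multiple of both $xw$ and $w$. So $k_e=x^2\phi$.

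By restriction and Proposition \ref{nest}, the block on $[r,s]$ is $f+wA$ with $A$ a nest. Equation (E1) at $(s,c)$ and (E2) at $(r,c)$ give the first two relations in \eqref{fan}. The arcs $(i,b)$ with $i<c$ have no paths, so $K_{ib}\sim w\phi$ by (E1). Hence $K$ is of type (III).

\subsection{Arcs $(s,r)$ and $(r,j_0)$ with $r<s\le j_0$}

From now on no column has two lower arcs. It follows that the first lower arc of a row has no path.

Suppose there are arcs as in the title. If $K$ has a 2-cycle, take $j_0=s$ with $r$ minimal. By Lemma \ref{rules}(v), the arc $(s,r)$ has no path. Normalise by Lemma \ref{plain}, and write
\[
K_{sr}=pw,\qquad k_c=f+\epsilon_cw/x\quad(c<r),\qquad k_c=g+\epsilon_cxw\quad(c>s).
\]
By Lemma \ref{rules}(iii) and (v), rows outside $[r,s]$ have no arcs in columns of $[r,s]$. Rows strictly between $r$ and $s$ have arcs only in columns strictly between them. Comparison with $(s,r)$ through \eqref{ratio} shows that the arcs inside $[r,s]$ are $\sim w$ and that \eqref{uv} holds. It also shows that an arc $(i,j)$ has
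\begin{equation}\label{out}
K_{ij}\sim w/x\quad(i,j<r),\qquad K_{ij}\sim xw\quad(i,j>s),\qquad K_{ij}\sim w\quad(i>s,\ j<r).
\end{equation}
So the block on $[r,s]$ is $f+wA$ with $A$ a $(\lambda,\nu)$-nest, where $\nu=pp'$ and $K_{rs}=p'w$. The submatrix $K^{\rm out}$ on the other indices is also a solution.

We claim that either $K$ is of type (II), or there is $\epsilon\ne0$ with
\begin{equation}\label{claim}
\epsilon(\mu+\epsilon)=\nu,\qquad \epsilon_c=\epsilon\quad(c<r),\qquad \epsilon_c=\mu+\epsilon\quad(c>s).
\end{equation}

\emph{Case $\nu\ne0$, $r>1$.} For $c<r$, (E5) for the pair $c,r$ gives $\epsilon_c(\mu+\epsilon_c)=\nu$. So $\epsilon_c\ne0$, and (E5) for two such indices shows that they share one value $\epsilon$. For $c<r$ and $e>s$, the left side of (E5) is $(\mu+\epsilon-\epsilon_e)(\epsilon+\epsilon_exy)\Omega$. The right side is a multiple of $xy\Omega$. So $\epsilon_e=\mu+\epsilon$.

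\emph{Case $\nu\ne0$, $r=1$.} If $s=N$, take either root $\epsilon$. Otherwise $K^{\rm out}=g+xwA'$, where $A'$ is a $(\mu,\nu')$-nest. Equation (E5) for the pair $1,N$ gives $\nu'=\nu$. If $A'$ is scalar, \eqref{claim} holds. If not, $(N,s+1)$ belongs to a 2-cycle. As above, rows outside $[s+1,N]$ then have no arcs in these columns, and $K$ is of type (II).

\emph{Case $\nu=0$.} Now $K$ has no 2-cycles and $j_0>s$. The position $(s,j_0)$ has the valley $r$. A second valley would put two lower arcs in one column, by Lemma \ref{rules}(iii). Subtract (E4) with $c=N$ from (E2) at this position; no subtraction is needed if $j_0=N$. This gives
\[
(\epsilon_N-\mu)v_{j_0}+pu_{j_0}=0 .
\]
So $v_{j_0}\ne0$ and $\epsilon:=\epsilon_N-\mu\ne0$. Equation (E3) gives $\epsilon_c=\epsilon$ for $c<r$. Since (E5) reduces to \eqref{dd}, Proposition \ref{diag} applies to the diagonal on $[r,N]$. As $k_N\ne x^2k_r$, that diagonal takes only the values $f$ and $g$, and $\epsilon_c=0$ for $c>s$. So \eqref{claim} holds with $\epsilon=-\mu$.

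Now assume \eqref{claim}. The diagonal of $K^{\rm out}$ is $\phi=f+\epsilon w/x$ on the left and $x^2\phi$ on the right, and $\phi$ is not constant. Suppose $K^{\rm out}$ has an arc of one of the three kinds in \eqref{out}. Then it has one without paths: take the first lower arc of a row or, if there are no lower arcs, a shortest one. By (E1) and (E2), its entry is $\sim w\phi/x$, $xw\phi$ or $w\phi$ respectively. This contradicts \eqref{out}. So all arcs of $K^{\rm out}$ have $i<r$ and $j>s$, and their entries are $\sim w\phi$.

For $j<r$, (E1) at $(s,j)$ gives $\epsilon v_j+pu_j=0$. As no column has two lower arcs, $u_j=v_j=0$. For $j>s$, (E2) at $(s,j)$ gives the same relation. Hence $K$ is of type (III), with $\xi=-\epsilon/p$ and $z_-=0$.

\subsection{The remaining case}

Now there are no 2-cycles, and positions with $i<j$ have no valleys. Positions with $i>j$ have no peaks or middle paths. Indeed such a position cannot be an arc, since its column would have two lower arcs, and if its entry were zero it would have exactly one path or contradict Lemma \ref{rules}(iv). The diagonal is given by Proposition \ref{diag}. Equations \eqref{star} and \eqref{mark} with $c=1$ and $c=N$ give, for all $i\ne j$,
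\begin{equation}\label{ends}
\Sigma+xk_1\wedge K_{ij}=0,\qquad xy\Sigma+k_N\wedge xK_{ij}=0 .
\end{equation}
Hence $(x^2k_1-k_N)\wedge xK_{ij}=0$. If $k_N\ne x^2k_1$, normalise $k_1=f$ and $k_N=g$. Then all arcs are $\sim w$, and by Proposition \ref{nest} the matrix $K$ is of type (I) with $D=0$. So assume $k_N=x^2k_1$.

\emph{Normalisation.} Call an arc \emph{basic} if it is the first lower arc of its row, or the lowest arc of a column without lower arcs. Basic arcs have no paths. Call a non-zero difference $k_{c+1}-k_c$ a \emph{jump}. By Lemma \ref{plain}, a jump to the left of a basic arc $(i,j)$ is $\sim K_{ij}/x$, and a jump to its right is $\sim xK_{ij}$. A jump inside a basic lower arc is $\sim K_{ij}$.

We choose the intervals of Proposition \ref{diag} so that $I_2\ne\emptyset$, the values on the non-empty intervals are distinct, and no basic arc lies within $I_1$ or within $I_3$. If there are two jumps, they are $\lambda w$ and $\mu xw$. They cannot lie on the same side of a basic arc, so the condition holds. If there is one jump, basic arcs cannot lie on both sides of it, because their ratio would be $\sim x^2$, against \eqref{ratio}. We let $I_2$ be the side that contains such arcs, if there is one. This is done by taking $\lambda=0$, $I_1=\emptyset$ or $\mu=0$, $I_3=\emptyset$. In every case $k_1=f$.

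\emph{The form of $K$.} Let $\mathcal U=\mathbb C\,w+\mathbb C\,xw$. Consider an arc with $l\notin I_3$ and $h\notin I_1$, without peaks or valleys, whose middle paths consist of entries in $\mathcal U$. If $k_l\ne k_h$, (E1) shows that its entry is in $\mathcal U$. If $k_l=k_h$, both equal $g$, and (E2) gives $K_{ij}\sim wg/x\in\mathcal U$.

This applies to the basic arcs. By Lemma \ref{rules}(i) and (ii), all arcs in columns with a lower arc then have entries in $\mathcal U$. Each other arc is upper and contains the basic arc of its column, so the same follows for it by induction on its length. Therefore $K=g+w(C+xD)$. The diagonal of $C$ is supported on $I_1$, and that of $D$ on $I_3$.

Put $A=C+\lambda$. The first equation in \eqref{ends}, together with \eqref{dd}, is the matrix identity $x(K-f)\wedge(x^2f-K)=0$. That is,
\[
(xA+x^2D)\wedge\big(-C+x(\mu-D)\big)=0 .
\]
Also $[X,Y]=0$ gives $[C,D]=0$. Comparing coefficients gives \eqref{alg}. By \eqref{four}, $A$ and $D$ are nests with $\nu=0$.

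\emph{Condition (b).} We use three facts about a lower arc $(a,b)$.
\begin{enumerate}
\item Its entry is $\sim w$ or $\sim xw$. Indeed it lies in $\mathcal U$ and is proportional to a jump times a power of $x$.
\item Its entry is $\sim xw$ if $a\in I_3$, and $\sim w$ if $b\in I_1$. Indeed the basic arc of row $a$ then contains the corresponding jump.
\item All arcs in the rows $b,\dots,a-1$ and in the columns $b,\dots,a$ are $\sim K_{ab}$. This is \eqref{ratio}. The positions that would give another exponent are excluded by Lemma \ref{rules}(iii), by the absence of middle paths for lower positions, or because they would put two lower arcs in column $b$.
\end{enumerate}
Together they give (b).

\emph{Condition (a).} Suppose $D_{ib}\ne0$ and $C_{aj}\ne0$ with $b\le a$.

If $i=b$, then $a\in I_3$ and $(a,j)$ is an arc. Column $j$ has a lower arc, since otherwise its basic arc would lie in $I_3$. The row of that lower arc is in $I_3$, so $K_{aj}\sim xw$. This contradicts $C_{aj}\ne0$. If $j=a$, then $b\in I_1$, and in the same way $K_{ib}\sim w$, contradicting $D_{ib}\neq0$.

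So $(i,b)$ and $(a,j)$ are both arcs. If $(a,b)$ is a lower arc, then $K_{ib}\sim K_{ab}\sim xw$ by facts 3 and 1. Lemma \ref{rules}(i) then gives $C_{aj}=0$. Otherwise \eqref{ratio} applies. If its exponent is $1$, then $K_{ib}\sim w$, since both entries are in $\mathcal U$. If not, then $i>a$ or $j\le b$. By fact 3 the two entries are then proportional to one lower arc, which is $\sim w$ or $\sim xw$. Each possibility contradicts $D_{ib}C_{aj}\ne0$.

So (a) holds and $K$ is of type (I). This completes the proof of Theorem \ref{main}. \qed

\end{document}
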